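\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ts}{\mathsf{s}}
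\newcommand{\tb}{\mathsf{t}}
\numberwithin{equation}{section}

\title[Gelfand models and decomposition columns]{Balanced Multipartitions, Gelfand Models, and Decomposition Columns in Every Block of a Cyclotomic Hecke Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine complete columns of the decomposition matrix in every block of the cyclotomic Hecke algebras of type $G(\ell,1,n)$ with integral multicharge, for every level $\ell$, every quantum characteristic $e\geq2$ and every ground field. The columns are labelled by the regular multipartitions whose $e$-divisible hooks satisfy a parity condition on arm lengths. Their entries are $0$ or $1$, do not depend on the field, and are read off from a two-colouring of Young diagrams. For symmetric groups in odd characteristic this recovers a theorem of Hemmer and Turek. We construct the corresponding projective modules as summands of a new integral Gelfand model.

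We also prove the conjecture of Hemmer and Turek on twisted Foulkes modules: in odd characteristic $p$, their indecomposable summands are indexed by $p$-cores and odd sequences.
\end{abstract}

\maketitle

\section{Introduction}

The cyclotomic Hecke algebras of type $G(\ell,1,n)$, or Ariki--Koike algebras, include the group algebras of the symmetric groups and the Iwahori--Hecke algebras of types $A$ and $B$. Their decomposition numbers in characteristic zero can be computed recursively by Ariki's theorem \cite{Ar1}. In positive characteristic, finding them is the main open problem of the subject. For $\ell>1$ the known closed formulas concern special families of blocks or multipartitions, such as blocks of small weight \cite{Fa,LR}.

For the symmetric groups in odd characteristic $p$, Hemmer and Turek \cite{HT2} recently found explicit columns in \emph{every} block, building on work of Giannelli and Wildon \cite{GW} and of Turek \cite{Tu}. The \emph{odd sequence} of a partition lists, for each residue modulo $p$, the number of odd rows that end in a node of that residue. Their theorem concerns a $p$-regular partition $\mu$ which is \emph{$2$-balanced}, meaning that its $p$-divisible hooks have even arms. It states that $[S^\lambda:D^\mu]$ is $1$ when $\lambda$ has the $p$-core and odd sequence of $\mu$, and is $0$ otherwise. In \cite{HT1} they show that crystal reflections preserve such partitions, and deduce that a block of weight $w$ contains $\binom{w+(p-3)/2}{w}$ of them. Other multiplicity-free columns, for $\ell=1$ and characteristic zero, had been found by Chuang, Miyachi and Tan \cite{CMT}.

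The projective modules in \cite{GW,HT2} are summands of the twisted Foulkes modules $H^{(2^m;k)}$. Together these form a \emph{Gelfand model}: a module containing each ordinary irreducible exactly once \cite{IRS}. Two questions are left open. First, projectivity is proved with the Brauer morphism, which confines the method to finite groups. Does the formula persist for Hecke algebras in all characteristics? Second, what are the remaining summands of $H^{(2^m;k)}$? Hemmer and Turek conjecture an answer and prove it for $k=0$.

We answer both questions, the first in arbitrary level. In place of the twisted Foulkes modules we use a lattice of functions on standard tableaux, built from a two-colouring of the nodes. In place of the Brauer morphism we use the residue theorem and Higman's criterion.

\medskip
\noindent\textbf{Main results}
We give each node a colour as well as a residue. In the simplest case the colour is the parity of its column. Two multipartitions lie in the same \emph{class} if they have equally many nodes of each residue and colour. We also extend the even-arm condition to multipartitions, and call those which satisfy it \emph{balanced} (Definition~\ref{def:balanced}). Our first main result is that, for every balanced regular multipartition $\mu$ and over every field,
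\[
[S^\lambda:D^\mu]=\begin{cases}1&\text{if $\lambda$ and $\mu$ lie in the same class,}\\0&\text{otherwise}\end{cases}
\]
(Theorem~\ref{thm:columns}). We also describe the projective cover of $D^\mu$ and its endomorphism ring. The number of these columns in a block is invariant under the affine Weyl group (Theorem~\ref{thm:reflections}). For a suitable colouring it is positive in every block, including when $e=2$ (Theorem~\ref{thm:everyblock}). The case $\ell=2$ gives complete columns for finite classical groups at unitary primes (Remark~\ref{rem:classical}).

Our second main result is the conjecture of Hemmer and Turek. In odd characteristic $p$, the module $H^{(2^m;k)}$ has exactly one indecomposable summand for each pair of a $p$-core and an odd sequence occurring in its ordinary character (Theorem~\ref{thm:foulkes}). The odd sequences enumerated in \cite{HT1} therefore count indecomposable modules (Corollary~\ref{cor:count}).

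We do not treat the $d$-balanced partitions of \cite{HT1,Tu} for odd $d$. Work in progress of Gustavsson, Law, Putignano, Speyer and Turek on these partitions and on Hecke algebras is announced in \cite{HT2}. It may overlap with the case $\ell=1$ of Theorem~\ref{thm:columns}.

Several of our tools have antecedents. A Gelfand model for the generic Hecke algebra of type $A$ appears in \cite{APR}. The operators $\psi_r$ of Section~\ref{se:lattice} are deformed Khovanov--Lauda--Rouquier generators, as in \cite{BK2,HM}. Lemma~\ref{lem:diagonal} is an algebraic form of the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}. The colouring is motivated by the Lagrangian fixed loci of anti-symplectic involutions of quiver varieties, and Theorem~\ref{thm:everyblock} by the minimal Lagrangians of \v{Z}ivanovi\'c \cite{Zi}, although our proofs use no geometry. Section~\ref{se:foulkes} adapts Murphy's proof of the Nakayama conjecture \cite{Mu}. For $k=0$, the use of odd Jucys--Murphy elements there follows \cite{AC,Ma}.

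\medskip
\noindent\textbf{Outline}
Section~\ref{se:hooks} introduces colours and balanced multipartitions, and Section~\ref{se:crystal} locates the latter in the crystal. Section~\ref{se:hecke} collects the facts we need about Hecke algebras. We construct the Gelfand lattice in Section~\ref{se:lattice} and obtain the columns in Section~\ref{se:projective}. Section~\ref{se:foulkes}, on twisted Foulkes modules, needs only Remark~\ref{rem:levelone} from the earlier sections.

\section{Colours, hooks and balanced multipartitions}\label{se:hooks}

Fix integers $e\geq2$ and $\ell\geq1$, a multicharge $\kappa\in\Z^\ell$, and signs $\eta,\epsilon_1,\dots,\epsilon_\ell\in\{\pm1\}$. We assume that $\kappa_a-\kappa_{a+1}>2n+2$ for all sizes $n$ under consideration. This can be arranged by adding multiples of $2e$ to the $\kappa_a$, which changes neither the Hecke algebra over the ground field nor the residues and colours below.

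A \emph{multipartition} $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ is identified with its set of \emph{nodes} $(r,c,a)$, where $r\geq 1$ and $1\leq c\leq\lambda^{(a)}_r$.

\begin{definition}
The node $\gamma=(r,c,a)$ has \emph{content} $\ct\gamma=\kappa_a+c-r$, \emph{residue} $\ct\gamma \bmod e$, and \emph{colour}
\[
\epsilon_a(-1)^{c-1}\eta^{\lfloor\ct\gamma/e\rfloor}.
\]
We call colour $+1$ \emph{white} and colour $-1$ \emph{black}. The \emph{type} $\tau(\gamma)$ is the pair of its residue and colour. The \emph{opposite} $\bar\tau$ of a type $\tau$ has the same residue and the other colour. A \emph{block} consists of all multipartitions with a given multiset of residues, and a \emph{class} consists of all multipartitions with a given multiset of types. Blocks and classes are taken to be nonempty.
\end{definition}

An \emph{$i$-node} is a node of residue $i$. One node is \emph{above} another if it has greater content. The addable and removable nodes of a multipartition have pairwise distinct contents.

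For a partition $\nu$ and any $s=(r,c)$, put $\arm_\nu(s)=\nu_r-c$ and $\leg_\nu(s)=\nu'_c-r$. These may be negative. We use the generalized hooks familiar from Schur elements \cite{CJ}.

\begin{definition}\label{def:balanced}
A \emph{hook} of $\lambda$ is a triple $(s,b,a)$ with $s\in\lambda^{(b)}$ and $1\leq a\leq\ell$. Its \emph{length} is
\[
h=\kappa_b-\kappa_a+\arm_{\lambda^{(b)}}(s)+\leg_{\lambda^{(a)}}(s)+1,
\]
which is positive if $b\leq a$ and negative otherwise. We call $\lambda$ \emph{balanced} if every hook with $e\mid h$ satisfies
\[
(-1)^{\arm_{\lambda^{(b)}}(s)}=\epsilon_a\epsilon_b\,\eta^{h/e}\sgn(h).
\]
\end{definition}

\begin{remark}\label{rem:levelone}
Let $\ell=1$, $\kappa_1=0$ and $\eta=1$. Then balanced means $2$-balanced. In $\Z[\zeta]/(\zeta^e-1)$, let $X$ be the sum of $\zeta^{\ct\gamma}$ over the last nodes of the odd rows of $\lambda$. Let $Y$ be the same sum over all other nodes in odd columns. The odd columns contribute $X+Y$ in total and the even columns contribute $\zeta Y$. So knowing the class of $\lambda$ amounts to knowing $(X,Y)$. The odd sequence is $X$, and the block is given by $X+(1+\zeta)Y$. For odd $e$ the element $1+\zeta$ is not a zero divisor. In that case a class is the set of partitions with a given block and odd sequence.
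\end{remark}

\begin{example}\label{ex:bipartition}
Let $e=3$, $\kappa=(15,1)$ and $\eta=\epsilon_1=\epsilon_2=1$. The bipartition $\mu=((1^2),(3))$ has two hooks of length divisible by $3$. Their lengths are $15$ and $3$ and their arms are $0$ and $2$, so $\mu$ is balanced. Its class consists of
\[
((1^2),(3)),\qquad((1^2),(2,1)),\qquad((1),(2,1^2)),\qquad(\varnothing,(3,1^2)).
\]
\end{example}

\subsection{Generating functions}
Identify the node $(r,c,a)$ with the monomial $u_aq_1^{c-1}q_2^{r-1}$ in commuting variables. For a Laurent monomial $m=q_1^jq_2^k\prod_a u_a^{n_a}$, define the content to be $j-k+\sum n_a\kappa_a$ and the colour to be $(-1)^j\eta^{\lfloor\ct m/e\rfloor}\prod\epsilon_a^{n_a}$. Call $m$ \emph{neutral} if it is white of residue $0$. The neutral monomials form a group whose cosets are the types. We write $m\sim m'$ when $m$ and $m'$ have the same type. Multiplication by $q_1q_2$ preserves the content and reverses the colour.

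Put $W=\sum_a u_a$ and $G_\lambda=\sum_{\gamma\in\lambda}\gamma$, and let $*$ invert all variables. Summing along rows gives
\begin{equation}\label{eq:boundary}
\sum_{\alpha\text{ addable}}\alpha-q_1q_2\sum_{\rho\text{ removable}}\rho=W-(1-q_1)(1-q_2)G_\lambda.
\end{equation}
Hence the \emph{excess}
\[
\ex_\tau(\lambda)=\#\{\text{addable nodes of type }\tau\}-\#\{\text{removable nodes of type }\bar\tau\}
\]
depends only on the class of $\lambda$. Next define
\begin{equation}\label{eq:theta}
\Theta(\lambda,\mu)=W^*G_\mu+(q_1q_2)^{-1}G_\lambda^*W-(1-q_1^{-1})(1-q_2^{-1})G_\lambda^*G_\mu.
\end{equation}
The identity for a pair of Young diagrams proved in \cite[Theorem~2.11]{NY} gives
\begin{equation}\label{eq:NY}
\Theta(\lambda,\mu)=\sum_{a,b}\frac{u_b}{u_a}\Bigg(\sum_{s\in\lambda^{(a)}}q_1^{-\arm_{\lambda^{(a)}}(s)-1}q_2^{\leg_{\mu^{(b)}}(s)}+\sum_{s\in\mu^{(b)}}q_1^{\arm_{\mu^{(b)}}(s)}q_2^{-\leg_{\lambda^{(a)}}(s)-1}\Bigg).
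\end{equation}
For nodes $\rho$ and $\alpha$ write $\langle\rho,\alpha\rangle=\rho/\alpha+\alpha/(q_1q_2\rho)$.

\begin{lemma}\label{lem:theta}
\leavevmode
\begin{enumerate}
\item A multipartition $\lambda$ is balanced if and only if every neutral monomial of $\Theta(\lambda,\lambda)$ has positive content.
\item If $\lambda\neq\mu$ have the same size, then the monomial $1$ occurs in $\Theta(\lambda,\mu)$.
\item If $\lambda=\nu\cup\{\gamma\}$, where $\gamma$ is addable for $\nu$, then
\[
\Theta(\lambda,\lambda)-\Theta(\nu,\nu)=q_1^{-1}+q_2^{-1}+\sum_{\alpha\neq\gamma}\langle\gamma,\alpha\rangle-\sum_\rho\langle\rho,\gamma\rangle.
\]
Here $\alpha$ and $\rho$ run over the addable and removable nodes of $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A hook of length $h$ contributes a monomial $m$ of content $h$ to the second sum in \eqref{eq:NY}, and $(q_1q_2m)^{-1}$ to the first. Neither is neutral if $e\nmid h$, and exactly one is neutral if $e\mid h$. Definition~\ref{def:balanced} requires the neutral one to be the one with positive content.

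(2) Choose $a$ with $\mu^{(a)}\not\subseteq\lambda^{(a)}$, and the least $r$ with $\mu^{(a)}_r>\lambda^{(a)}_r$. Then $s=(r,\mu^{(a)}_r)$ has $\arm_{\mu^{(a)}}(s)=0$ and $\leg_{\lambda^{(a)}}(s)=-1$.

(3) Let $A$ be either side of \eqref{eq:boundary} for $\nu$. By \eqref{eq:theta}, the difference is
\[
\gamma A^*+(q_1q_2\gamma)^{-1}A-(1-q_1^{-1})(1-q_2^{-1}).
\]
Substitute the left side of \eqref{eq:boundary} and separate the term $\alpha=\gamma$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $\lambda^-$ be obtained from $\lambda$ by deleting all its removable $i$-nodes. Then $\lambda$ is balanced if and only if $\lambda^-$ is balanced and the following holds for each removable $i$-node $\rho$ and addable $i$-node $\alpha$ of $\lambda$:
\begin{equation}\label{eq:local}
\rho\sim\alpha\quad\Longleftrightarrow\quad\rho\text{ is above }\alpha.
\end{equation}
\end{corollary}

\begin{proof}
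The neutral part of $\langle\rho,\alpha\rangle$ is $\rho/\alpha$ for equal types, $\alpha/(q_1q_2\rho)$ for opposite types, and zero for different residues. Adding an $i$-node does not affect whether other $i$-nodes are addable or removable. By Lemma~\ref{lem:theta}(3) and induction, $\Theta(\lambda,\lambda)$ therefore has the same neutral part as $\Theta(\lambda^-,\lambda^-)+\sum\langle\rho,\alpha\rangle$, summed over the pairs in the statement. All coefficients here are nonnegative by \eqref{eq:NY}, so Lemma~\ref{lem:theta}(1) gives the result.
\end{proof}

\section{Crystal reflections}\label{se:crystal}

The \emph{$i$-signature} of $\lambda$ lists its addable $i$-nodes as $+$ and its removable $i$-nodes as $-$, in order of increasing content. Cancel adjacent pairs $-+$ repeatedly. The surviving removable nodes are \emph{normal} and the surviving addable nodes are \emph{conormal}. Their numbers are $\varepsilon_i(\lambda)$ and $\varphi_i(\lambda)$. The operator $\tilde e_i$ removes the lowest normal node and $\tilde f_i$ adds the highest conormal node. These operators move $\lambda$ along its \emph{$i$-string}, and the \emph{crystal reflection} $\sigma_i$ reverses each $i$-string.

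A multipartition is \emph{regular} if it can be reached from the empty one by the operators $\tilde f_i$. The regular multipartitions form a connected component of the crystal. They are the Kleshchev multipartitions, in the convention which gives the $e$-regular partitions when $\ell=1$.

\begin{lemma}\label{lem:string}
Let $\mu$ be balanced and let $i$ be a residue.
\begin{enumerate}
\item For each type $\tau$ of residue $i$, there are $\max(0,\ex_\tau(\mu))$ conormal nodes and $\max(0,-\ex_{\bar\tau}(\mu))$ normal nodes of type $\tau$.
\item Both ends of the $i$-string of $\mu$ are balanced.
\item If all normal and conormal $i$-nodes of $\mu$ have the same type, then the whole $i$-string is balanced. Otherwise $\mu$ is an end of the string.
\end{enumerate}
\end{lemma}

\begin{proof}
All members of the string have the same $\mu^-$. By Corollary~\ref{cor:local}, a member is balanced exactly when it satisfies \eqref{eq:local}. If the signature of $\mu$ uses only one symbol, all three claims follow at once.

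Suppose that it uses both. Condition \eqref{eq:local} excludes a subsequence $+-+-$, because its middle two nodes would have both equal and opposite types. It also excludes $-+-+$: the first node forces the two addable nodes to have equal types, and the third forces them to have opposite types. So the signature has one of the forms
\[
\text{(A)}\quad -^x+^y-^z\ \text{ with types }\bar\tau,\tau,\tau;\qquad\qquad
\text{(B)}\quad +^x-^y+^z\ \text{ with types }\tau,\tau,\bar\tau.
\]
Conversely, both forms satisfy \eqref{eq:local} for all $x,y,z\geq0$.

In case (A) we have $\ex_\tau=y-x$ and $\ex_{\bar\tau}=-z$. If $x\leq y$, the surviving symbols are $+^{y-x}-^z$, all of type $\tau$, and the whole string has form (A). If $x>y$, there are no conormal nodes. There are $x-y$ normal nodes of type $\bar\tau$ and $z$ of type $\tau$. Removing them gives $+^{x-y}-^y+^{y+z}$, which has form (B).

In case (B) we have $\ex_\tau=x$ and $\ex_{\bar\tau}=z-y$. If $z\leq y$, the surviving symbols are $+^x-^{y-z}$, all of type $\tau$, and the whole string has form (B). If $z>y$, there are no normal nodes. There are $x$ conormal nodes of type $\tau$ and $z-y$ of type $\bar\tau$. Adding them gives $-^{x+y}+^y-^{z-y}$, which has form (A).
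\end{proof}

Parts (2) and (3) immediately extend the case $d=2$ of \cite[Theorem~4.4]{HT1} to all levels.

\begin{theorem}\label{thm:reflections}
Each $\sigma_i$ preserves the set of balanced multipartitions. Hence blocks related by crystal reflections contain equally many balanced regular multipartitions. \qed
\end{theorem}

We next show that one colouring serves all blocks at once. We use the roots and weights of $\widehat{\mathfrak{sl}}_e$. Put $\Lambda=\sum_a\Lambda_{\kappa_a}$ and $\wt\lambda=\Lambda-\sum_{\gamma\in\lambda}\alpha_{\ct\gamma}$, with indices modulo $e$. Then $(\wt\lambda,\alpha_i)=\varphi_i(\lambda)-\varepsilon_i(\lambda)$.

\begin{theorem}\label{thm:everyblock}
Let $\eta=-1$, and choose the $\epsilon_a$ so that all nodes $(1,1,a)$ are white. Then every block contains a balanced regular multipartition.
\end{theorem}

\begin{proof}
Let the block consist of the $\lambda$ with $\wt\lambda=\Lambda-\beta$, where $\beta=\sum\beta_i\alpha_i$. If $(\Lambda-\beta,\alpha_i)<0$, then $\sigma_i$ maps it onto a block of smaller multipartitions. By Theorem~\ref{thm:reflections} we may therefore assume that $\Lambda-\beta$ is dominant.

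Since $\eta=-1$, we have $q_2^e\sim q_1q_2$, and so $q_1\sim q_2^{e-1}$. For $j$ modulo $2e$, let $\tau_j$ be the type of $q_2^{j+1-e}$, and write $\ex_j$ for its excess. The white types are $\tau_0,\dots,\tau_{e-1}$, and $\bar\tau_j=\tau_{j+e}$. By \eqref{eq:boundary}, adding a node of type $\tau_j$ can increase only $\ex_{j+1}$ and $\ex_{j+e-1}$.

We build $\mu$ from $\varnothing$ in steps $j=0,1,2,\dots$. Call a residue $i$ \emph{open} if $\mu$ has fewer than $\beta_i$ nodes of residue $i$. At step $j$, let $i$ be the residue of $\tau_j$, and apply $\tilde f_i$ for as long as it is defined and $i$ is open. We claim that before step $j$, the multipartition $\mu$ is balanced and
\[
\ex_k(\mu)\leq0\quad\text{whenever $j+e\leq k<j+2e$ and the residue of $\tau_k$ is open.}
\]
This holds for $j=0$. If step $j$ adds any node, then $\ex_{j+e}\leq0<\ex_j$ by Lemma~\ref{lem:string}(1), so all normal and conormal $i$-nodes have type $\tau_j$. Thus $\mu$ stays balanced, and no $\ex_k$ with $j+e<k<j+2e$ increases. If $i$ is still open after the step, there are no conormal $i$-nodes, so $\ex_{j+2e}=\ex_j\leq0$. This proves the claim.

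Eventually $\mu$ stops changing. Write $\wt\mu=\Lambda-\beta+\beta'$, where $\beta'\geq0$ is supported on the open residues. For these residues $\varphi_i(\mu)=0$, so
\[
0\geq(\wt\mu,\beta')=(\Lambda-\beta,\beta')+(\beta',\beta').
\]
Both terms on the right are nonnegative, so both vanish. Vanishing of the second makes $\beta'$ equal to $c$ times the null root for some $c$. The first then equals $c\ell$, so $\beta'=0$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:string} gives an algorithm for listing all balanced regular multipartitions. Start from $\varnothing$ and repeatedly choose a type with $\ex_\tau,\ex_{\bar\tau}\geq0$, of residue $i$ say. Apply $\tilde f_i$ as often as possible or, if $\ex_{\bar\tau}=0$, any smaller number of times.

This rule depends only on the excesses, and is homogeneous in them. Suppose that $\eta=1$ and all $u_a$ have the same type. Multiplying every step by $\ell$ then embeds the list for level one in the list for level $\ell$. By \cite[Theorem~5.1]{HT1}, the block with $\ell w$ nodes of each residue thus contains at least $\binom{w+\lfloor(e-1)/2\rfloor-1}{w}$ balanced regular multipartitions.
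\end{remark}

\section{Cyclotomic Hecke algebras}\label{se:hecke}

Let $\F$ be a field and let $\xi\in\F^\times$ have \emph{quantum characteristic} $e$. This means that $e$ is minimal with $1+\xi+\dots+\xi^{e-1}=0$. If $\xi\neq1$, put $\cO=\F[[x]]$ and $t=\xi+x$. If $\xi=1$, let $\cO$ be a complete discrete valuation ring of characteristic zero with residue field $\F$, and put $t=1$. Let $K$ be the fraction field of $\cO$.

Write $[k]=(t^k-1)/(t-1)$, or $[k]=k$ if $t=1$. These elements of $\cO$ are distinct, and $[k]-[k']$ is a unit exactly when $k\not\equiv k'\pmod e$. Put $z_\gamma=[\ct\gamma]$. We also write $\hat z=tz+1$, so that $\widehat{[k]}=[k+1]$.

\begin{definition}[\cite{HM}]
The algebra $\cH_n$ is generated over $\cO$ by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and by commuting elements $L_1,\dots,L_n$. The remaining relations are
\[
\prod_a(L_1-[\kappa_a])=0,\qquad(T_r+1)(T_r-t)=0,\qquad L_{r+1}(T_r-t+1)=T_rL_r+1,
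\]
and $T_rL_s=L_sT_r$ for $s\neq r,r+1$.
\end{definition}

For $\xi\neq1$, the algebra $\F\cH_n$ is the Ariki--Koike algebra with parameters $\xi;\xi^{\kappa_1},\dots,\xi^{\kappa_\ell}$. For $\xi=1$ it is the degenerate version, which is $\F S_n$ when $\ell=1$. The elements $L_1^{k_1}\cdots L_n^{k_n}T_w$ with $0\leq k_r<\ell$ and $w\in S_n$ form a basis of $\cH_n$, as do the reversed products. In particular,
\begin{equation}\label{eq:mackey}
\cH_n=\cH_{n-1}[L_n]+\cH_{n-1}T_{n-1}\cH_{n-1}[L_n].
\end{equation}

The algebra $K\cH_n$ is split semisimple, with simple modules $V^\lambda$ indexed by the multipartitions of $n$ \cite{AK,HM}. The Specht module $S^\lambda$ is the reduction to $\F$ of a lattice in $V^\lambda$. The blocks of $\F\cH_n$ correspond to the blocks of Section~\ref{se:hooks} \cite{Br,LM}.

We use the following standard facts about branching \cite{Ar2,BK3,Kl}. The functors $E_i$ and $F_i$ of $i$-restriction and $i$-induction are exact and biadjoint, and they induce an action of $\mathfrak{sl}_2$ on the Grothendieck group. The simple $\F\cH_n$-modules $D^\mu$ are absolutely simple and are labelled by the regular multipartitions. We have $E_i^kD^\mu\neq0$ exactly when $k\leq\varepsilon_i(\mu)$. For $k=\varepsilon_i(\mu)$, every composition factor of $E_i^kD^\mu$ is $D^{\tilde e_i^k\mu}$.

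Let $P^\mu$ be the projective cover of $D^\mu$ over $\cH_n$. By Brauer reciprocity, $[S^\lambda:D^\mu]$ is the multiplicity of $V^\lambda$ in $KP^\mu$.

\subsection{A coloured seminormal form}
For a statement $Q$, let $\{Q\}$ be $1$ if $Q$ holds and $0$ otherwise. Define
\[
B(\gamma,\gamma')=(\hat z_\gamma-z_{\gamma'})^{\{\gamma'\sim q_1\gamma\}}\,(\hat z_{\gamma'}-z_\gamma)^{\{\gamma\not\sim q_1\gamma'\}}.
\]
Then $B(\gamma,\gamma')B(\gamma',\gamma)=(\hat z_\gamma-z_{\gamma'})(\hat z_{\gamma'}-z_\gamma)$. Moreover $B(\gamma,q_1\gamma)=0$, and $B(\gamma,q_2\gamma)=0$ because $\gamma\not\sim q_1q_2\gamma$.

For a standard tableau $\tb$, let $\gamma_r$ be the node containing $r$, and put $z_r=z_{\gamma_r}$. Let $s_r\tb$ be obtained by swapping $r$ and $r+1$. We realize $V^\lambda$ as the space of $K$-valued functions on the standard tableaux of shape $\lambda$, with
\begin{equation}\label{eq:seminormal}
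(L_rF)(\tb)=z_rF(\tb),\qquad
(T_rF)(\tb)=\frac{(\hat z_{r+1}-z_{r+1})F(\tb)-B(\gamma_r,\gamma_{r+1})F(s_r\tb)}{z_{r+1}-z_r}.
\end{equation}
When $s_r\tb$ is not standard, its coefficient is zero and the term is omitted.

This is the usual seminormal form \cite{AK,HM} up to rescaling. Indeed, the diagonal entries agree. In both forms the off-diagonal entries depend only on the ordered pair of nodes swapped, and the two entries for a pair have the same product. So the forms are intertwined by rescaling each $F(\tb)$ by a product of ratios of off-diagonal entries, with one ratio for each pair of nodes ordered differently in $\tb$ and in a fixed tableau.

\subsection{The symmetrizing form}
For a multipartition $\nu$ and a type $\tau$, put
\[
\Phi^\nu_\tau(z)=\frac{\prod_{\rho\text{ removable of type }\bar\tau}(z-z_\rho)}{\prod_{\alpha\text{ addable of type }\tau}(z-z_\alpha)},\qquad\Phi^\nu=\prod_\tau\Phi^\nu_\tau.
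\]
We abbreviate $\Res_{z=z_\gamma}$ to $\Res_\gamma$. Taking the monomials of type $\tau$ in \eqref{eq:boundary} gives
\begin{equation}\label{eq:Phi}
\Phi^\nu_\tau(z)=\frac{\prod_{\tau(\gamma)\in\{\tau,\bar\tau\}}(z-z_\gamma)}{\prod_{\tau(u_a)=\tau}(z-[\kappa_a])\prod_{\tau(q_1\gamma)=\tau}(z-\hat z_\gamma)\prod_{\tau(q_2\gamma)=\tau}\bigl(z-t^{-1}(z_\gamma-1)\bigr)},
\end{equation}
where $\gamma$ runs over $\nu$. At infinity, $\Phi^\nu_\tau=z^{-\ex_\tau(\nu)}(1+O(z^{-1}))$.

The next lemma restates the known Schur elements in the style of Kerov's transition measure. We include a proof to fix the normalization.

\begin{lemma}\label{lem:weights}
The algebras $\cH_n$ have symmetrizing forms $\sum_\lambda w_\lambda\chi^\lambda$, where $\chi^\lambda$ is the character of $V^\lambda$, such that $w_\varnothing=1$ and $w_{\nu\cup\gamma}=w_\nu\Res_\gamma\Phi^\nu$.
\end{lemma}

\begin{proof}
Put $X_r=1+(t-1)L_r$, which acts by $t^{\ct\gamma_r}$. If $t\neq1$, the coefficient of $1$ in the basis $X_1^{k_1}\cdots X_n^{k_n}T_w$ is a symmetrizing form \cite{MM}. If $t=1$, so is the coefficient of $(L_1\cdots L_n)^{\ell-1}$ \cite[Appendix]{BK1}. Call this form $\theta_n=\sum w'_\lambda\chi^\lambda$. For $h\in K\cH_n$, the definitions give
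\[
\theta_{n+1}(hT_n)=0,\qquad\theta_{n+1}(X_{n+1}L_{n+1}^kh)=0\quad(0\leq k\leq\ell-2).
\]
Take $h$ to be the idempotent of a standard tableau of shape $\nu$. As the tableau varies, these equations say that
\[
g(z)=\sum_{\gamma\text{ addable}}\frac{w'_{\nu\cup\gamma}\,t^{\ct\gamma}}{z-z_\gamma}
\]
vanishes at $z_\rho$ for every removable $\rho$ and is $O(z^{-\ell})$. There are $\ell$ more addable than removable nodes, so $g=c_\nu\Phi^\nu$ for a constant $c_\nu$.

If $t=1$, then $\theta_{n+1}(L_{n+1}^{\ell-1}h)=\theta_n(h)$ gives $c_\nu=w'_\nu$. If $t\neq1$, put $z_0=1/(1-t)$. Then $\theta_{n+1}(h)=\theta_n(h)$ gives $g(z_0)=(1-t)w'_\nu$, while $\Phi^\nu(z_0)=(1-t)^\ell t^{-\sum\kappa_a}$. In both cases $c_\nu=cw'_\nu$ for a unit $c$ independent of $\nu$. Twisting $\theta_n$ by the central unit $c^{-n}X_1\cdots X_n$ gives the required form.
\end{proof}

\section{The Gelfand lattice}\label{se:lattice}

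Let $V_n=\bigoplus_\lambda V^\lambda$, the space of functions on all standard tableaux with $n$ nodes. A function of some of the nodes $\gamma_r$ is \emph{polynomial} if, for each choice of their types, it is given by a polynomial over $\cO$ in the corresponding $z_r$. For example, the indicator $1_\tau$ of a type is a polynomial function of one node.

\begin{definition}
The \emph{Gelfand lattice} $M_n$ is the $\cH_n$-submodule of $V_n$ generated by the polynomial functions of $\gamma_1,\dots,\gamma_n$. For a class $C$, let $Z_C$ be the ring of functions on $C$ given by polynomials over $\cO$ in $(z_\gamma)_{\gamma\in\lambda}$ which are symmetric in the nodes of each type.
\end{definition}

The module $M_n$ is generated by the finitely many indicators of sequences of types, and it contains the constant function $1$. So it is a full $\cO$-lattice in $V_n$. The ring $Z_n=\prod_CZ_C$, with $C$ running over the classes of size $n$, acts on $V_n$ through the shape of a tableau. It commutes with $\cH_n$ and preserves polynomial functions, so it preserves $M_n$. In particular
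\[
M_n=\bigoplus_CM_C,\qquad KM_C=\bigoplus_{\lambda\in C}V^\lambda.
\]

We use two elementary facts. If a function $f$ on a finite set takes unit values, then $f^{-1}\in\cO[f]$. Also, the indicator that $\gamma_r$ has a given residue lies in $\cO[z_r]$, by the Chinese remainder theorem. Define
\[
(\psi_rF)(\tb)=\begin{cases}\dfrac{F(\tb)-F(s_r\tb)}{z_{r+1}-z_r}&\text{if $\gamma_r$ and $\gamma_{r+1}$ have the same residue,}\\[8pt]
B(\gamma_r,\gamma_{r+1})F(s_r\tb)&\text{otherwise.}\end{cases}
\]
In the first case $B(\gamma_r,\gamma_{r+1})=\hat z_{r+1}-z_r$ is a unit, and \eqref{eq:seminormal} reads $T_r=-1+(\hat z_{r+1}-z_r)\psi_r$. In the second case $z_{r+1}-z_r$ is a unit. Hence $T_r=f+g\psi_r$ with $f,g\in\cO[L_r,L_{r+1}]$ and $g$ invertible, and so $\psi_r\in\cH_n$.

For $F\in V_{n-k}$ and a function $f$ of $k$ nodes, define $F*f\in V_n$ by evaluating $F$ on the first $n-k$ nodes and $f$ on the last $k$, and multiplying. The map $F\mapsto F*f$ is $\cH_{n-k}$-linear. For a residue $i$, define a function of two nodes by
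\[
\omega_i=\frac1{z^\bullet-z^\circ}
\]
if they are a black and a white $i$-node, in either order, with values $z^\bullet$ and $z^\circ$. Put $\omega_i=0$ otherwise. The next lemma shows that $\omega_i$ accounts for all denominators involving the last node.

\begin{lemma}\label{lem:span}
Let $N$ be the $\cO$-span of the $F*f$ with $F\in M_{n-1}$ and $f$ a polynomial function of one node. Then
\[
M_n\subseteq N^+:=N+\sum_i\cH_{n-1}(M_{n-2}*\omega_i).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the second term is absent and the claim is clear. The space $N$ is an $\cH_{n-1}[L_n]$-module, and it contains $M_{n-k}*f$ for every polynomial function $f$ of $k\geq1$ nodes. For any polynomial $g$ over $\cO$,
\begin{equation}\label{eq:congruence}
g(z^\circ,z^\bullet)\,\omega_i\equiv g(z_{n-1},z_n)\,\omega_i\equiv g(z_{n-1},z_{n-1})\,\omega_i
\end{equation}
modulo polynomial functions. So $N^+$ is also an $\cH_{n-1}[L_n]$-module. Since $M_n=\cH_nN$, by \eqref{eq:mackey} it suffices to prove that $\psi_{n-1}N\subseteq N^+$.

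The operator $\psi_{n-1}$ commutes with $\cH_{n-2}$, and $\psi_{n-1}L_n-L_{n-1}\psi_{n-1}$ is the indicator that $\gamma_{n-1}$ and $\gamma_n$ have equal residues. Applying the induction hypothesis to $M_{n-1}$, we are left with two kinds of elements of $N$.

\medskip\noindent\textbf{Case 1: $F*f$, where $F\in M_{n-2}$ and $f$ is a polynomial function of two nodes.}
We may assume that $f$ is supported on one ordered pair of types. If these types are equal or have different residues, then $\psi_{n-1}$ replaces $f$ by a polynomial function. If they are opposite, of residue $i$, it replaces $f$ by $g(z^\circ,z^\bullet)\omega_i$ for a polynomial $g$. By \eqref{eq:congruence} the result lies in $N^+$.

\medskip\noindent\textbf{Case 2: $F*\omega_i*1_\tau$, where $F\in M_{n-3}$.}
Relabel the last three nodes as $\gamma_1,\gamma_2,\gamma_3$, and the operators accordingly. These nodes have distinct contents, since entries on one diagonal of a standard tableau differ by at least $3$. It suffices to prove that
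\begin{equation}\label{eq:slide}
\psi_2(\omega_i*1_\tau)\equiv u\,\psi_1(1_\tau*\omega_i)
\end{equation}
modulo polynomial functions, for some $u\in\cO[L_1,L_2]$. Let $j$ be the residue of $\tau$.

\medskip\noindent\textit{Sub-case 2a: $j=i$.}
Interchanging the colours only negates $\omega_i$, so assume that $\tau$ is white. Both sides vanish unless the nodes are two white $i$-nodes, with values $x,x'$, and a black $i$-node, with value $y$. All six orderings are then standard, and the values are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
&(x,x',y)&(x,y,x')&(y,x,x')\\\hline
1_\tau*\omega_i&1/(y-x')&1/(y-x')&0\\
\omega_i*1_\tau&0&1/(y-x)&1/(y-x)
\end{array}
\]
Taking divided differences gives
\[
\psi_1(1_\tau*\omega_i)=\frac1{(y-x)(y-x')}=-\psi_2(\omega_i*1_\tau)
\]
on every ordering.

\medskip\noindent\textit{Sub-case 2b: $j\neq i$.}
Both sides vanish unless $\gamma_2$ has type $\tau$ and $\gamma_1,\gamma_3$ are $i$-nodes of opposite types. In that situation
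\[
\psi_1(1_\tau*\omega_i)=B(\gamma_1,\gamma_2)\,\omega_i(\gamma_1,\gamma_3),\qquad
\psi_2(\omega_i*1_\tau)=B(\gamma_2,\gamma_3)\,\omega_i(\gamma_1,\gamma_3).
\]
Modulo polynomial functions, we may replace $z_3$ by $z_1$ in $B(\gamma_2,\gamma_3)$. The two factors $B$ are then
\[
(\hat z_1-z_2)^{\{\gamma_2\sim q_1\gamma_1\}}(\hat z_2-z_1)^{\{\gamma_1\not\sim q_1\gamma_2\}}
\quad\text{and}\quad
(\hat z_1-z_2)^{\{\gamma_2\not\sim q_1\gamma_3\}}(\hat z_2-z_1)^{\{\gamma_3\sim q_1\gamma_2\}}.
\]
If $j=i+1$, the exponents of $\hat z_1-z_2$ agree, because there are only two colours. If $j\neq i+1$, they are $0$ and $1$, and $\hat z_1-z_2$ is a unit. Likewise the exponents of $\hat z_2-z_1$ agree if $j=i-1$. Otherwise they are $1$ and $0$, and $\hat z_2-z_1$ is a unit. So \eqref{eq:slide} holds with
\[
u=(\hat z_1-z_2)^{\{j\neq i+1\}}(\hat z_2-z_1)^{-\{j\neq i-1\}}.
\]
This expression does not involve the colours, so on the relevant residues it is given by an element of $\cO[L_1,L_2]$.
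\end{proof}

For a type $\tau$, define an $\cH_{n-1}$-linear map $R_\tau\colon V_n\to V_{n-1}$ by
\[
(R_\tau F)(\ts)=\sum_\gamma F(\ts\gamma)\,\Res_\gamma\Phi^\nu_\tau.
\]
Here $\nu$ is the shape of $\ts$, the sum is over its addable nodes of type $\tau$, and $\ts\gamma$ is obtained by placing $n$ in $\gamma$. The individual residues need not lie in $\cO$.

\begin{proposition}\label{prop:R}
We have $R_\tau M_n\subseteq M_{n-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Phi}, the coefficients of $\Phi^\nu_\tau$ at infinity, as functions of $\nu$, lie in $Z_{n-1}$. We check the generators in Lemma~\ref{lem:span}.

Let $F\in M_{n-1}$, and let $f$ be given by the polynomial $f_\tau$ on nodes of type $\tau$. By the residue theorem, $R_\tau(F*f)$ is $F$ times the coefficient of $z^{-1}$ in $f_\tau(z)\Phi_\tau^\nu(z)$. So it lies in $Z_{n-1}M_{n-1}=M_{n-1}$.

Now let $F\in M_{n-2}$. The function $R_\tau(F*\omega_i)$ vanishes at $\ts$ unless $\tau$ has residue $i$ and the last node $\rho$ of $\ts$ has type $\bar\tau$. In that case $\Phi^\nu_\tau(z_\rho)=0$, because $\rho$ is removable. So $\Phi^\nu_\tau(z)/(z-z_\rho)$ has poles only at the addable nodes of type $\tau$. The sum of its residues is its coefficient of $z^{-1}$, which is a polynomial $g(z_\rho)$ over $Z_{n-1}$. Hence
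\[
R_\tau(F*\omega_i)=\pm g(L_{n-1})(F*1_{\bar\tau})\in M_{n-1}.\qedhere
\]
\end{proof}

\section{Projective summands}\label{se:projective}

The goal of this section is the following theorem, which holds for every choice of $\eta,\epsilon_1,\dots,\epsilon_\ell$.

\begin{theorem}\label{thm:columns}
Let $\mu$ be a balanced regular multipartition of $n$, with class $C$. Then $P^\mu\cong M_C$ and $\End_{\cH_n}(P^\mu)\cong Z_C$. Consequently, over any field and for any $\xi$ of quantum characteristic $e$,
\[
[S^\lambda:D^\mu]=\begin{cases}1&\text{if }\lambda\in C,\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

Let $\pr_\lambda$ be the projection of $V_n$ onto $V^\lambda$. We call $\phi\in\End_\cO(M_C)$ a \emph{witness} if $\tr(\pr_\lambda\phi)=w_\lambda$ for all $\lambda\in C$.

\begin{lemma}\label{lem:higman}
The module $M_C$ is projective if and only if it has a witness. The image of a witness generates $M_C$.
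\end{lemma}

\begin{proof}
Let $\{h\}$ and $\{h^\vee\}$ be dual bases of $\cH_n$ for the form of Lemma~\ref{lem:weights}. By Higman's criterion, $M_C$ is projective if and only if $\sum h\phi h^\vee=1$ for some $\phi\in\End_\cO(M_C)$. By the Schur relations, $\sum h\phi h^\vee$ acts on $V^\lambda$ as $\tr(\pr_\lambda\phi)/w_\lambda$. See \cite[Sections~7.1 and~7.2]{GP} for both facts. The equation $\sum h\phi h^\vee=1$ also gives the last claim.
\end{proof}

\begin{lemma}\label{lem:diagonal}
If $M_C$ is projective, then $\End_{\cH_n}(M_C)=Z_C$ and $M_C$ is indecomposable.
\end{lemma}

\begin{proof}
An endomorphism $f$ acts by a scalar $f(\lambda)$ on each $V^\lambda$. If $\phi$ is a witness, then
\begin{equation}\label{eq:integral}
\sum_{\mu\in C}w_\mu f(\mu)=\tr(f\phi)\in\cO.
\end{equation}
For $\lambda,\mu\in C$, let $\delta(\lambda,\mu)=\prod[\ct m]$, taken over the neutral monomials $m$ of $\Theta(\lambda,\mu)$ with multiplicity. By Lemma~\ref{lem:theta}(2), $\delta(\lambda,\mu)=0$ for $\lambda\neq\mu$. By Lemma~\ref{lem:theta}(3), adding a node $\gamma$ to any multipartition $\nu$ multiplies $\delta(\nu,\nu)$ by a unit times $(\Res_\gamma\Phi^\nu)^{-1}$. So Lemma~\ref{lem:weights} shows that $u(\lambda)=w_\lambda\delta(\lambda,\lambda)$ is a unit.

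By \eqref{eq:theta}, the number $d$ of neutral monomials is constant on $C\times C$. Thus $\delta$ is the coefficient of $s^d$ in $\prod_m(1+s[\ct m])$. Again by \eqref{eq:theta}, this polynomial is a ratio of products of factors
\[
1+s[\ct\gamma'-\ct\gamma+j]=1+s\bigl([j]+t^{j}t^{-\ct\gamma}(z_{\gamma'}-z_\gamma)\bigr),\qquad j\in\{0,\pm1\}.
\]
Each product runs over all $\gamma\in\lambda$ and $\gamma'\in\mu$ of prescribed types, or has $\gamma$ or $\gamma'$ replaced by some $u_a$. On the finitely many nodes involved, $t^{-\ct\gamma}=(1+(t-1)z_\gamma)^{-1}$ is a polynomial in $z_\gamma$. Expanding in powers of $s$, we find that $\delta(\lambda,\mu)=\sum_k g_k(\lambda)g'_k(\mu)$ with $g_k,g'_k\in Z_C$.

For any endomorphism $f$ we now have
\[
u(\lambda)f(\lambda)=\sum_{\mu\in C}\delta(\lambda,\mu)w_\mu f(\mu)=\sum_kg_k(\lambda)\sum_{\mu\in C}w_\mu g'_k(\mu)f(\mu).
\]
By \eqref{eq:integral} applied to $g'_kf$, it follows that $uf\in Z_C$. Taking $f=1$ gives $u\in Z_C$, so $u^{-1}\in Z_C$ and $f\in Z_C$. Every element of $Z_C$ is constant modulo the maximal ideal of $\cO$, so the only idempotents of $Z_C$ are $0$ and $1$.
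\end{proof}

For a finite set $\Gamma\subset K$, let $\Delta_\Gamma^2$ be the product of $(x-y)^2$ over the unordered pairs in $\Gamma$.

\begin{lemma}\label{lem:hankel}
Let $\Psi=z^{-k}(1+O(z^{-1}))$ be a rational function whose poles are simple and lie in a finite set $S\subset K$. Then
\[
\sum_{\Gamma\subseteq S,\ |\Gamma|=k}\Delta_\Gamma^2\prod_{x\in\Gamma}\Res_{z=x}\Psi=(-1)^{k(k-1)/2}.
\]
\end{lemma}

\begin{proof}
Put $c_j=\sum_{x\in S}x^j\Res_{z=x}\Psi$. By the Cauchy--Binet formula, the left side is $\det(c_{r+s})_{0\leq r,s<k}$. By the residue theorem, $c_j=0$ for $j<k-1$ and $c_{k-1}=1$.
\end{proof}

We can now pass projectivity from one class to another.

\begin{proposition}\label{prop:transfer}
Fix a residue $i$. Let $C'$ and $C$ be classes such that $C$ has $k_\tau\geq0$ more nodes than $C'$ of each type $\tau$ of residue $i$, and equally many of all other types. Put $k=\sum k_\tau$. Suppose that
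\[
\ex_\tau(C')\geq k_\tau\quad\text{and}\quad\ex_{\bar\tau}(C)=-k_\tau\qquad\text{whenever }k_\tau>0.
\]
\begin{enumerate}
\item The module $M_{C'}$ is a direct summand of $E_i^kM_C$.
\item If $M_{C'}$ is projective, then $M_C$ is projective and is a quotient of $F_i^kM_{C'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the size of the members of $C$. If $\nu\in C'$ is contained in $\lambda\in C$, then $\lambda\setminus\nu$ consists of $k$ nodes of residue $i$, which can be added in any order. Let $\Gamma^\circ$ and $\Gamma^\bullet$ be the sets of values $z_\gamma$ at the white and the black ones, and put
\[
\Gamma=\Gamma^\circ\cup\Gamma^\bullet,\qquad\Pi=\prod_{x\in\Gamma^\circ,\ y\in\Gamma^\bullet}(y-x).
\]
Let $\tau_1,\dots,\tau_k$ be their types, listed with white first, and call an ordering \emph{sorted} if it has this sequence of types. For a sorted ordering with white values $x_1,x_2,\dots$ and black values $y_1,y_2,\dots$, put $g=\prod_rx_r^{r-1}\prod_sy_s^{s-1}$. Put $g=0$ on all other sequences of types.

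\medskip\noindent\textbf{The two maps.}
Let $\psi_{w_0}$ be the product of the $\psi_r$ along a reduced word for the longest permutation of the last $k$ entries. On $k$ nodes of equal residue it acts, up to sign, as antisymmetrization followed by division by the Vandermonde determinant. Therefore
\[
I(F)=F*\Pi^{-1}=\pm\psi_{w_0}(F*g)
\]
defines an $\cH_{n-k}$-linear map $I\colon M_{C'}\to M_C$. Here $\Pi^{-1}$ is supported on the reorderings of $\tau_1,\dots,\tau_k$.

Let $f$ be a polynomial in $z_{n-k+1},\dots,z_n$ with coefficients in $Z_{C'}$, and put
\[
J_f(F)=R_{\tau_1}\cdots R_{\tau_k}(fgF).
\]
Only sorted orderings contribute. So the variables in $fg$ may be applied as elements $L_r$, and its coefficients may be applied after the maps $R_\tau$. By Proposition~\ref{prop:R}, $J_f$ is an $\cH_{n-k}$-linear map $M_C\to M_{C'}$.

For an addable $i$-node $\gamma$ and either type $\tau$ of residue $i$, we have
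\begin{equation}\label{eq:step}
\Phi_\tau^{\nu\cup\gamma}=(z-z_\gamma)\,\Phi_\tau^\nu.
\end{equation}
Hence the weight which $R_{\tau_1}\cdots R_{\tau_k}$ gives to a sorted ordering of $\lambda\setminus\nu$ is
\[
\Pi\prod_{r<s}(x_s-x_r)\prod_{r<s}(y_s-y_r)\prod_{\gamma\in\lambda\setminus\nu}\Res_\gamma\Phi^\nu_{\tau(\gamma)}.
\]
Suppose that $f$ takes the same value $f(\nu,\lambda)$ on all sorted orderings. Summing over them, we find that $J_f\pr_\lambda I$ acts on $V^\nu$ as the scalar
\begin{equation}\label{eq:kernel}
c_f(\nu,\lambda)=f(\nu,\lambda)\,\Delta_{\Gamma^\circ}^2\Delta_{\Gamma^\bullet}^2\prod_{\gamma\in\lambda\setminus\nu}\Res_\gamma\Phi^\nu_{\tau(\gamma)}.
\end{equation}
It acts as zero if $\nu\not\subseteq\lambda$. All signs $\pm$ below depend only on the $k_\tau$.

\medskip\noindent\textbf{Proof of (1).}
Let $f$ be the product, over $\gamma\in\lambda\setminus\nu$, of $z_\gamma^{\ex_\tau(C')-k_\tau}$ with $\tau=\tau(\gamma)$. For fixed $\nu$, the sum of \eqref{eq:kernel} over $\lambda$ is a product of two sums, one for each colour. Each is $\pm1$: this is trivial if $k_\tau=0$, and otherwise it is Lemma~\ref{lem:hankel} for $\Psi=z^{\ex_\tau(C')-k_\tau}\Phi^\nu_\tau$. So $J_fI=\pm1$.

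\medskip\noindent\textbf{Proof of (2).}
Apply Lemma~\ref{lem:weights} along a sorted ordering. Using \eqref{eq:step}, we get
\begin{equation}\label{eq:ratio}
\frac{w_\lambda}{w_\nu}=U\,\Delta_\Gamma^2\prod_{\gamma\in\lambda\setminus\nu}\Phi^\nu_{\bar\tau(\gamma)}(z_\gamma)\,\Res_\gamma\Phi^\nu_{\tau(\gamma)},
\end{equation}
where $U$ collects the factors belonging to types of residue other than $i$. By \eqref{eq:Phi}, $U$ is a ratio of two polynomials in $z_{n-k+1},\dots,z_n$ over $Z_{C'}$. Both take unit values, since they are products of differences $[j]-[j']$ with $j\not\equiv j'$. So $U$ is itself such a polynomial. By \eqref{eq:ratio} it does not depend on the sorted ordering, and we may take $f=U$.

By \eqref{eq:step} again,
\[
\prod_{\gamma\in\lambda\setminus\nu}\Res_\gamma\frac1{\Phi^\lambda_{\bar\tau(\gamma)}}=\pm\Bigl(\Delta^2_\Gamma\prod_{\gamma\in\lambda\setminus\nu}\Phi^\nu_{\bar\tau(\gamma)}(z_\gamma)\Bigr)^{-1}.
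\]
Combining this with \eqref{eq:kernel} and \eqref{eq:ratio} gives
\[
w_\nu\,c_U(\nu,\lambda)=\pm w_\lambda\,\Delta_{\Gamma^\circ}^2\Delta_{\Gamma^\bullet}^2\prod_{\gamma\in\lambda\setminus\nu}\Res_\gamma\frac1{\Phi^\lambda_{\bar\tau(\gamma)}}.
\]
The poles of $1/\Phi^\lambda_{\bar\tau}$ are at the removable nodes of $\lambda$ of type $\tau$. If $k_\tau>0$, its leading term at infinity is $z^{-k_\tau}$. So Lemma~\ref{lem:hankel}, applied to each colour, gives $\sum_\nu w_\nu c_U(\nu,\lambda)=\pm w_\lambda$ for every $\lambda\in C$.

Now let $\phi'$ be a witness for $M_{C'}$. Then
\[
\tr(\pr_\lambda I\phi'J_U)=\tr(J_U\pr_\lambda I\,\phi')=\sum_{\nu\in C'}c_U(\nu,\lambda)\,w_\nu=\pm w_\lambda.
\]
Thus $\pm I\phi'J_U$ is a witness for $M_C$. By Lemma~\ref{lem:higman}, $M_C$ is projective and is generated by the image of $I$. Frobenius reciprocity gives the surjection $F_i^kM_{C'}\to M_C$.
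\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:columns}.}
We use induction on $n$, the case $n=0$ being trivial. Since $\mu$ is regular, there is a residue $i$ with $k=\varepsilon_i(\mu)>0$. By Lemma~\ref{lem:string}(2), the regular multipartition $\mu'=\tilde e_i^k\mu$ is balanced. Let $C'$ be its class, so that $M_{C'}\cong P^{\mu'}$.

Let $k_\tau$ be the number of normal $i$-nodes of $\mu$ of type $\tau$. These nodes are conormal for $\mu'$. So Lemma~\ref{lem:string}(1), applied to $\mu$ and $\mu'$, gives the hypotheses of Proposition~\ref{prop:transfer}. Thus $M_C$ is projective. By Lemma~\ref{lem:diagonal}, its endomorphism ring is $Z_C$ and $M_C\cong P^\nu$ for some regular $\nu$.

It remains to show that $\nu=\mu$. By adjunction, the two parts of Proposition~\ref{prop:transfer} give
\[
[F_i^kD^{\mu'}:D^\nu]\neq0\qquad\text{and}\qquad[E_i^kD^\nu:D^{\mu'}]\neq0.
\]
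Since $E_iD^{\mu'}=0$, the $\mathfrak{sl}_2$-relations give $E_i^{k+1}F_i^kD^{\mu'}=0$. So the first statement shows that $\varepsilon_i(\nu)\leq k$. The second then gives $\varepsilon_i(\nu)=k$ and $\tilde e_i^k\nu=\mu'$. Hence $\nu=\mu$. \qed

\medskip
For instance, the bipartition in Example~\ref{ex:bipartition} equals $\tilde f_0\tilde f_2^2\tilde f_0\tilde f_1\varnothing$, so it is regular. Its column has ones in the four rows listed there and zeros elsewhere.

\begin{remark}\label{rem:classical}
Let $G$ be $\mathrm{Sp}_{2n}(q)$, $\mathrm{SO}_{2n+1}(q)$, $\mathrm{GU}_{2n}(q)$ or $\mathrm{GU}_{2n+1}(q)$. The permutation module on the cosets of a Borel subgroup has as its endomorphism algebra the Hecke algebra of type $B_n$, with parameters $(\xi,Q)=(q,q)$, $(q,q)$, $(q^2,q)$ or $(q^2,q^3)$ respectively. This module is projective in characteristic $p\nmid q(q^2-1)$. Suppose that $-Q$ is a power of $\xi$ modulo $p$, that is, that $p$ is a unitary prime. Then the endomorphism algebra is $\F\cH_n$ with $\ell=2$. By the Fitting correspondence, each class in Theorem~\ref{thm:columns} gives an indecomposable projective module for $G$. Its character is the sum of the principal series unipotent characters labelled by that class.
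\end{remark}

\section{Twisted Foulkes modules}\label{se:foulkes}

Let $n=2m+k$. The \emph{twisted Foulkes module} $H^{(2^m;k)}$ is induced to $S_n$ from the character $\vartheta=1\boxtimes\sgn$ of $G_0=(S_2\wr S_m)\times S_k$. Its ordinary character is the sum of the $\chi^\lambda$ over the set $\mathcal P$ of partitions of $n$ with exactly $k$ odd parts \cite{IRS}. The next theorem was conjectured by Hemmer and Turek (see \cite[Section~1.1]{HT2}), who proved the case $k=0$ \cite[Theorem~1.6]{HT2}.

\begin{theorem}\label{thm:foulkes}
Let $p$ be an odd prime. Divide $\mathcal P$ into subsets $C$ according to $p$-core and odd sequence. Over the $p$-adic integers $\Z_p$,
\[
H^{(2^m;k)}=\bigoplus_CH_C,
\]
where $H_C$ has character $\sum_{\lambda\in C}\chi^\lambda$. For every field $\F$ of characteristic $p$, the module $\F\otimes H_C$ is indecomposable.
\end{theorem}

We deduce this from a description of the endomorphism ring. Here $L_r=\sum_{u<r}(u\ r)$. Put
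\[
y_j=L_{2j-1}\quad(1\leq j\leq m),\qquad x_j=L_{2m+j}\quad(1\leq j\leq k).
\]
Let $f(y;x)$ be an integer polynomial, symmetric in each of the two sets of variables. For $\lambda\in\mathcal P$, define $f(\lambda)$ as follows. For $x$, substitute the contents $c-r$ of the last nodes of the odd rows. For $y$, substitute the contents of all other nodes in odd columns.

\begin{proposition}\label{prop:end}
For each such $f$, the integral module $H^{(2^m;k)}$ has an endomorphism acting on each constituent $\chi^\lambda$ by $f(\lambda)$. Over any commutative ring in which $2$ is invertible, these endomorphisms span the endomorphism ring.
\end{proposition}

\begin{proof}
The module has a basis $v_\pi$ indexed by the matchings $\pi$ of $\{1,\dots,n\}$ with $m$ edges. We have $gv_\pi=\pm v_{g\pi}$, with the sign of the bijection that $g$ induces between the ordered sets of unmatched points. Let $\pi_0$ have edges $\{2j-1,2j\}$ for $j\leq m$, and put $v_0=v_{\pi_0}$. Evaluation at $v_0$ identifies the endomorphisms with the \emph{semi-invariants}, that is, the vectors on which $G_0$ acts through $\vartheta$.

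\medskip\noindent\textbf{The endomorphisms.}
Over $\mathbb Q$, expand the component of $v_0$ in $\chi^\lambda$ in Young's seminormal basis, and consider a tableau that occurs. For $j\leq m$, the vector $v_0$ is fixed by $S_2\wr S_j$, so the entries $1,\dots,2j$ fill a partition with even parts. The vector $v_0$ is alternating for $S_k$, so by Pieri's rule the last $k$ entries lie in different rows. These entries therefore occupy the ends of the odd rows, and $1,3,\dots,2m-1$ occupy the other nodes in odd columns. Hence $f(y;x)$ multiplies this component by $f(\lambda)$. It follows that the integral vector $f(y;x)v_0$ is a semi-invariant and gives the stated endomorphism.

\medskip\noindent\textbf{The semi-invariants.}
The components of the graph $\pi\cup\pi_0$ are alternating cycles and paths, including double edges and isolated points. Suppose that some path has an odd number of edges. The permutation $g$ reversing it fixes both matchings, and swaps two unmatched points of exactly one of them. So $g\in G_0$ and $gv_\pi=-\vartheta(g)v_\pi$. As $2$ is invertible, $v_\pi$ occurs in no semi-invariant.

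For the remaining $\pi$, each path contains exactly one of $2m+1,\dots,n$. Let the paths contain $\alpha_1\geq\dots\geq\alpha_k\geq0$ edges of $\pi_0$. Let the cycles other than double edges contain $\beta_1+1\geq\dots\geq\beta_l+1$ edges of $\pi_0$. Call $(\alpha,\beta)$ the \emph{shape} of $\pi$. Matchings of the same shape form one $G_0$-orbit, so a semi-invariant is determined by one coefficient for each shape. Define the \emph{size} of a matching as the number of edges of $\pi_0$ that it lacks. For shape $(\alpha,\beta)$ this is $s=|\alpha|+|\beta|+l$.

\medskip\noindent\textbf{Triangularity.}
Fix a shape $(\alpha,\beta)$, and let $f=m_\beta(y)m_\alpha(x)$ be the product of the monomial symmetric polynomials. Expand $f$ into products $g$ of $|\alpha|+|\beta|$ transpositions $(u\ r)$ with $u<r$. Call the points $r$ the \emph{pivots}. Exactly $l$ edges of $\pi_0$ contain a pivot, so $g\pi_0$ has size at most $s$. Equality requires the points $u$ to lie on distinct edges of $\pi_0$, none containing a pivot.

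Suppose that this holds. A pivot $r$ with exponent $a$ then contributes
\[
(u_a\ r)\cdots(u_1\ r)=(r\ u_1\ \dots\ u_a),
\]
and these cycles are disjoint. Write $u'$ for the partner of $u$ in $\pi_0$. In $g\pi_0\cup\pi_0$, the component of $r$ runs through
\[
r,\ u_a',\ u_a,\ u_{a-1}',\ \dots,\ u_1',\ u_1.
\]
If $r>2m$, this is a path. If $r=2j-1$, it closes through $r'=2j$ to a cycle whose greatest edge from $\pi_0$ is $\{r,r'\}$. So $g\pi_0$ has shape $(\alpha,\beta)$. Conversely, this description recovers the pivots, the exponents and the points $u$ uniquely from any matching of that shape.

Thus $f(y;x)v_0$ has coefficient $\pm1$ on each matching of shape $(\alpha,\beta)$, and all its other terms have smaller size. By induction on size, these vectors span the semi-invariants.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:foulkes}.}
Let $E$ be the endomorphism ring over $\Z_p$. By Proposition~\ref{prop:end}, it is the subring of $\Z_p^{\mathcal P}$ spanned by the functions $\lambda\mapsto f(\lambda)$, and $\F\otimes E$ maps onto the endomorphism ring over $\F$. Since $\Z_p^{\mathcal P}$ is integral over $E$, every maximal ideal of $E$ is the kernel of evaluation modulo $p$ at some $\lambda$.

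Taking $f$ to be elementary symmetric in $x$ or in $y$, we see that two partitions give the same maximal ideal exactly when both multisets of contents agree modulo $p$. These multisets are the $X$ and $Y$ of Remark~\ref{rem:levelone}. So the maximal ideals correspond to the subsets $C$.

As $\Z_p$ is complete, $E=\prod_CE_C$, where each $E_C$ is local with residue field $\F_p$. The identity of $E_C$ is the indicator of $C$, and its image is the summand $H_C$. The endomorphism ring of $\F\otimes H_C$ is a quotient of the local ring $\F\otimes E_C$, so this module is indecomposable. \qed

\medskip
Combining Theorem~\ref{thm:foulkes} with the enumeration of odd sequences in \cite[Theorem~6.14]{HT1} gives the number of summands.

\begin{corollary}\label{cor:count}
In odd characteristic $p$, the number of indecomposable summands of $\bigoplus_{2m+k=n}H^{(2^m;k)}$ lying in a given block of weight $w$ is the coefficient of $x^w$ in
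\[
\frac1{(1+x)(1-x)^{(p+3)/2}}.
\]
\end{corollary}

\end{document}
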